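\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{problem}{Open problem}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\phi}{\varphi}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Both}{\mathrm{Both}}

\title{Linear rankwidth and stability by Gaussian elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ne\v{s}et\v{r}il, Ossona de Mendez, Rabinovich, and Siebertz proved
  that three properties coincide on graph classes with bounded linear
  rankwidth: a)~being stable, b)~excluding a semi-induced half-graph,
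  and c)~being contained in a first-order transduction of a class with
  bounded pathwidth. We give a short elementary proof with two main
  steps. 1)~One pass of Gaussian elimination gives a parity formula for
  the adjacency of two vertices, provided that we know which of them
  comes first. 2)~The pigeonhole principle shows that, whenever the
  order matters, it can be read off from two bounded numbers. The proof
  encodes graphs of linear rankwidth at most $r$ in graphs of pathwidth
  at most $r$, which is optimal, and decodes them by an explicit
  formula of quantifier rank one.
\end{abstract}

\section{Introduction}

Pathwidth and linear rankwidth both measure how little information has
to cross the cuts of a linear layout of a graph. The first counts
vertices and confines us to sparse graphs, while the second counts
dimensions and allows dense ones. First-order transductions, which
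color a graph and then redefine its edges by a formula, lead from
classes with bounded pathwidth to classes with bounded linear
rankwidth. They do not reach all of them. Half-graphs have linear
rankwidth one and encode long linear orders, whereas transductions of
sparse classes are \emph{stable}, that is, no formula defines long
orders in them~\cite{AA,PZ}. The main theorem of Ne\v{s}et\v{r}il,
Ossona de Mendez, Rabinovich, and Siebertz~\cite{NORS20} says that there
is no other obstruction.

\begin{theorem}[\cite{NORS20}]\label{thm:main}
  For every graph class $\Cc$ with bounded linear rankwidth, the
  following conditions are equivalent.
  \begin{enumerate}[(1),nosep]
  \item $\Cc$ is stable.
  \item Some half-graph is not a semi-induced subgraph of any graph
    in $\Cc$.
  \item $\Cc$ is contained in a first-order transduction of a class
    with bounded pathwidth.
  \end{enumerate}
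\end{theorem}

The substance of the theorem is the implication from (2) to (3), and
several routes to it are known. The proof in~\cite{NORS20} rewrites each
neighborhood repeatedly in a changing basis, arranges the rewritings in
a tree of bounded height, and classifies pairs of vertices by their
positions in this tree. The journal version~\cite{NORS21} works with
linear NLC-expressions and Simon's factorization forest
theorem~\cite{Simon}. Together with Pilipczuk, the same
authors~\cite{NOPRS} treated bounded rankwidth by means of Colcombet's
factorization theorem for trees~\cite{Col}. Gajarsk\'y, Pilipczuk, and
Toru\'nczyk~\cite{GPT} treated bounded twin-width. They use flips and
sparse quotient graphs to induct on the order of the excluded
half-graph, and they recover the pathwidth case through further results
on transductions. More recently, Dreier, Gajarsk\'y, and
Pilipczuk~\cite{DGP} derived an algorithmic version from a general
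sparsification theorem, and Buffi\`ere and Ossona de Mendez~\cite{BO}
built on~\cite{NORS20,NORS21} to decompose unstable classes.

\subsection*{Our results}

We prove Theorem~\ref{thm:main} directly from the definition of linear
rankwidth. The main implication comes out in the following sharper form.

\begin{theorem}\label{thm:enc}
  For all integers $r\geq 0$ and $k\geq 1$ there is a first-order
  formula $\phi(x,y)$ of quantifier rank one with the following
  property. If $G$ has linear rankwidth at most $r$ and no semi-induced
  half-graph of order $k$, then there is a colored graph $H^+$ on $V(G)$
  of pathwidth at most $r$ such that, for all $u,v\in V(G)$,
  \[
    uv\in E(G)\iff H^+\models\phi(u,v).
  \]
\end{theorem}

The construction in~\cite{NORS20} gives pathwidth $r+1$. The bound $r$
cannot be lowered (Remark~\ref{rem:opt}).

The simplification comes from changing the graph instead of the basis.
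We eliminate the vertices from left to right, and each elimination
leaves behind a single term that is supported on an interval. Adjacency
is the sum of these terms, so there are no rewritings to follow and
nothing to factorize. The relative position of two vertices is then
described by one set, that of the intervals containing both, and the
excluded half-graph enters through one application of the pigeonhole
principle. The proof of Theorem~\ref{thm:enc} uses no outside result.
For the implication from (3) to (1) we quote, as in~\cite{NORS20}, the
stability of sparse classes.

Several ingredients have earlier sources. From~\cite{NORS20} we keep two
ideas: the host graph is the intersection graph of intervals attached to
the vertices, and a long alternation of vertices whose adjacency depends
on their order yields a half-graph. A related encoding by pivot-minors
is due to Kwon and Oum~\cite{KO}. In matrix language, our elimination
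lemma is a form of the Bruhat representation of quasiseparable matrices
of Pernet~\cite{Pernet} and Pernet and Storjohann~\cite{PS}, and it is
akin to the barcode decomposition in persistent homology~\cite{ZC}.
Ranking vertices by longest chains is the classical argument behind
Mirsky's theorem~\cite{Mirsky}.

\section{Preliminaries}

\noindent\textbf{Graphs.} Graphs are finite, simple, and undirected. We
write $[u,v]$ for the set of integers from $u$ to $v$, and $[n]$ for
$[1,n]$. A \emph{semi-induced half-graph of order $k$} in $G$ consists
of distinct vertices $a_1,\dots,a_k,b_1,\dots,b_k$ such that
$a_ib_j\in E(G)$ if and only if $i\leq j$.

\smallskip\noindent\textbf{Pathwidth and linear rankwidth.} A graph has
\emph{pathwidth} at most $r$ if it is a subgraph of an interval graph
whose cliques have at most $r+1$ vertices. For a graph $G$ on $[n]$ and
$0\leq t\leq n$, let $M_t(G)$ be the submatrix of the adjacency matrix
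with rows $u\leq t$ and columns $v>t$, and let $\rho_t(G)$ be its rank
over $\mathbb F_2$. An empty matrix has rank $0$. A graph has
\emph{linear rankwidth} at most $r$ if its vertices can be numbered so
that $\rho_t(G)\leq r$ for all $t$.

\smallskip\noindent\textbf{Transductions.} A \emph{colored graph} is a
graph expanded by unary predicates. A \emph{first-order transduction}
$\mathsf T$ consists of a finite set $\Lambda$ of unary predicates and
first-order formulas $\nu(x)$ and $\phi(x,y)$ over $\{E\}\cup\Lambda$.
For a class $\Dd$, the class $\mathsf T(\Dd)$ consists of the graphs
obtained from a $\Lambda$-expansion of a member of $\Dd$ by keeping the
vertices that satisfy $\nu$ and joining the pairs that satisfy $\phi$.

\smallskip\noindent\textbf{Stability.} A class of graphs, possibly
colored, is \emph{stable} if for each first-order formula
$\theta(\bar x,\bar y)$ there is an $m$ such that no member has tuples
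$\bar a_1,\dots,\bar a_m,\bar b_1,\dots,\bar b_m$ for which
$\theta(\bar a_i,\bar b_j)$ holds exactly when $i\leq j$. The next
theorem, which holds for all nowhere dense classes, is due to Adler and
Adler, building on Podewski and Ziegler.

\begin{theorem}[\cite{AA,PZ}]\label{thm:AA}
  If $\Dd$ has bounded pathwidth and $\Lambda$ is a finite set of unary
  predicates, then the class of all $\Lambda$-expansions of graphs in
  $\Dd$ is stable.
\end{theorem}

\section{From linear rankwidth to pathwidth}

Fix a graph $G$ on $V=[n]$ with $\rho_t(G)\leq r$ for all $t$. We first
express the adjacency of vertices $u<v$ by a parity formula, and build a
graph $H$ of pathwidth at most $r$ in which this formula can be
evaluated. We then use the excluded half-graph to dispense with the
condition $u<v$.

\subsection{Elimination along the order.}

\begin{lemma}\label{lem:elim}
  There are intervals $I_w=[w,\tau(w)]$ and sets $A_w,B_w\subseteq I_w$,
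  for $w\in V$, with the following properties.
  \begin{enumerate}[(a)]
  \item For $u,v\in V$ let
    \[
      s(u,v)\coloneqq
      \bigl|\{w : u\in A_w\text{ and }v\in B_w\}\bigr|\bmod 2.
    \]
    If $u<v$, then $uv\in E(G)$ if and only if $s(u,v)=1$.
  \item For every $t$, exactly $\rho_t(G)$ vertices $w$ satisfy
    $w\leq t<\tau(w)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We construct graphs $G=G_1,G_2,\dots,G_{n+1}$ on $V$ such that all
  vertices smaller than $w$ are isolated in $G_w$. If $w$ is also
  isolated in $G_w$, let $\tau(w)=w$ and $A_w=B_w=\emptyset$. Otherwise
  let $\tau(w)$ be the largest neighbor of $w$ in $G_w$, and let
  \[
    A_w=\{u<\tau(w) : u\tau(w)\in E(G_w)\},\qquad
    B_w=\{v : wv\in E(G_w)\}.
  \]
  Both sets lie in $I_w$, and $w\in A_w$. Obtain $G_{w+1}$ from $G_w$ by
  switching the adjacency of all pairs $u<v$ with $u\in A_w$ and
  $v\in B_w$. This isolates $w$ and does not touch smaller vertices.

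  The graph $G_{n+1}$ has no edges. Hence the edges of $G$ are the pairs
  that were switched an odd number of times, which is (a).

  For (b), fix $t$ and consider step $w$. Unless $w\leq t<\tau(w)$, the
  step leaves $M_t$ unchanged. If $w\leq t<\tau(w)$, it adds row $w$ of
  $M_t(G_w)$ to every row with a $1$ in column $\tau(w)$, including
  row~$w$ itself. The additions to the other rows preserve the rank and
  leave row $w$ as the only row with a $1$ in that column. The addition
  of row $w$ to itself then erases it, and lowers the rank by exactly
  one. Since the rank falls from $\rho_t(G)$ to $0$, there are exactly
  $\rho_t(G)$ such steps.
\end{proof}

\subsection{The interval graph.}

Let $H$ be the graph on $V$ in which distinct $w$ and $v$ are adjacent
if $I_w\cap I_v\neq\emptyset$, and let
\[
  P(v)\coloneqq\{w : v\in I_w\}.
\]
The set $P(v)$ is a clique of $H$. It consists of $v$ and the neighbors
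of $v$ in $H$ that are smaller than~$v$, which we call the
\emph{parents} of $v$. By Lemma~\ref{lem:elim}(b) with $t=v-1$, every
vertex $v$ has at most $r$ parents. Thus all cliques of $H$ have at most
$r+1$ vertices, and $H$ has pathwidth at most~$r$.

A standard greedy coloring lets us tell the parents of a vertex from its
other neighbors. Put $K\coloneqq r^2+r+1$.

\begin{lemma}\label{lem:color}
  There is a map $\gamma\colon V\to[K]$ such that, for every $v\in V$,
  \begin{enumerate}[(a),nosep]
  \item $\gamma$ is injective on $P(v)$, and
  \item a neighbor $w$ of $v$ in $H$ belongs to $P(v)$ if and only if
    $\gamma(w)\in\gamma(P(v))$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Color the vertices in increasing order, giving each a color not used
  on its at most $r+r^2$ parents and grandparents. This is a proper
  coloring of $H$, which gives (a). If a neighbor $w$ of $v$ is not in
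  $P(v)$, then $v$ is a parent of $w$. Each member of $P(v)$ is then a
  parent or a grandparent of $w$, so $\gamma(w)\notin\gamma(P(v))$. This
  gives (b).
\end{proof}

\subsection{Excluding a half-graph.}

From now on, assume that $G$ has no semi-induced half-graph of
order~$k$. Call a pair of vertices $u,v$ \emph{ambiguous} if
$s(u,v)\neq s(v,u)$. These are the only pairs for which
Lemma~\ref{lem:elim}(a) requires us to know the order. For
$S\subseteq V$, an \emph{$S$-chain} is a sequence $v_1<\dots<v_m$, with
$m\geq 1$, in which every consecutive pair $v_i,v_{i+1}$ is ambiguous
and satisfies $P(v_i)\cap P(v_{i+1})=S$.

\begin{example}
  For a half-graph ordered by $a_1<b_1<a_2<b_2<\cdots$, the first step
  of the elimination removes all edges, and $A_1$ and $B_1$ are the two
  sides. The whole vertex set is a $\{1\}$-chain. The next lemma shows
  that every long chain contains a half-graph.
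\end{example}

\begin{lemma}\label{lem:chain}
  Every $S$-chain has at most $L\coloneqq 2k\cdot16^r+1$ vertices.
\end{lemma}

\begin{proof}
  Suppose that $v_1<\dots<v_{L+1}$ is an $S$-chain. All members of $S$
  are parents of $v_2$, so $|S|\leq r$. For $i<j$, an interval that
  contains $v_i$ and $v_j$ also contains $v_{i+1}$. Hence
  \[
    P(v_i)\cap P(v_j)\subseteq P(v_i)\cap P(v_{i+1})=S.
  \]
  So for distinct vertices $u,v$ of the chain, only indices $w\in S$
  contribute to $s(u,v)$. This value is therefore determined by the
  trace of $u$ and the trace of $v$, where the \emph{trace} of $x$ is
  \[
    \bigl(\{w\in S : x\in A_w\},\ \{w\in S : x\in B_w\}\bigr).
  \]

  There are at most $4^r$ traces. Among the $k\cdot16^r+1$ pairs
  $(v_{2i-1},v_{2i})$, some $k+1$ thus have the same ordered pair of
  traces. Write them as $a_1<b_1<\dots<a_{k+1}<b_{k+1}$, and let
  $\varepsilon=s(a_1,b_1)$. As $a_1,b_1$ is ambiguous, we have
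  $s(a_i,b_j)=\varepsilon$ and $s(b_j,a_i)=1-\varepsilon$ for all $i,j$.
  Now apply Lemma~\ref{lem:elim}(a), for $i,j\in[k]$. If
  $\varepsilon=1$, then $a_ib_j\in E(G)$ exactly when $i\leq j$. If
  $\varepsilon=0$, then $b_ia_{j+1}\in E(G)$ exactly when $i\leq j$. In
  both cases $G$ has a semi-induced half-graph of order~$k$, a
  contradiction.
\end{proof}

Let $h_S(v)\in[L]$ be the largest number of vertices in an $S$-chain
that ends at $v$. These bounded numbers can stand in for the order.

\begin{corollary}\label{cor:adj}
  Let $u\neq v$ and $S=P(u)\cap P(v)$. Then $uv\in E(G)$ if and only if
  \[
    \bigl(s(u,v)=1\text{ and }h_S(u)\leq h_S(v)\bigr)
    \quad\text{or}\quad
    \bigl(s(v,u)=1\text{ and }h_S(v)\leq h_S(u)\bigr).
  \]
\end{corollary}

\begin{proof}
  By symmetry assume $u<v$. By Lemma~\ref{lem:elim}(a), we have to show
  that the displayed condition is equivalent to $s(u,v)=1$. If
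  $s(u,v)=s(v,u)$, this holds because at least one of the two
  inequalities is true. Otherwise the pair is ambiguous, and every
  $S$-chain ending at $u$ can be extended by $v$. Then $h_S(u)<h_S(v)$,
  and the condition again reduces to $s(u,v)=1$.
\end{proof}

\subsection{Decoding $G$ from the interval graph.}

It remains to write Corollary~\ref{cor:adj} as a formula.

\begin{proof}[Proof of Theorem~\ref{thm:enc}]
  Label each vertex $v$ by its color $\gamma(v)$, by the three subsets
  \[
    \pi(v)=\gamma(P(v)),\qquad
    \alpha(v)=\{\gamma(w) : v\in A_w\},\qquad
    \beta(v)=\{\gamma(w) : v\in B_w\}
  \]
  of $[K]$, and by the numbers
  $\eta_C(v)=h_{P(v)\cap\gamma^{-1}(C)}(v)\in[L]$ for $C\subseteq[K]$.
  The set of possible labels is finite and depends only on $r$ and $k$.
  Let $H^+$ be the expansion of $H$ by one unary predicate for each
  possible label. Any condition on the labels of two vertices can be
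  written as a quantifier-free formula, and we use such conditions as
  abbreviations. Define
  \begin{align*}
    \In(z,x)&\coloneqq
      \bigl(z=x\vee E(z,x)\bigr)\wedge\gamma(z)\in\pi(x),\\
    \Both_c(x,y)&\coloneqq
      \exists z\,\bigl(\gamma(z)=c\wedge\In(z,x)\wedge\In(z,y)\bigr)
      \qquad(c\in[K]),\\
    \psi(x,y)&\coloneqq\bigvee_{C\subseteq[K]}\Bigl(\,
      \bigwedge_{c\in C}\Both_c(x,y)\wedge
      \bigwedge_{c\in[K]\setminus C}\neg\Both_c(x,y)\\
      &\hspace{5em}{}\wedge
      |\alpha(x)\cap\beta(y)\cap C|\text{ is odd}
      \ \wedge\ \eta_C(x)\leq\eta_C(y)\Bigr),\\
    \phi(x,y)&\coloneqq x\neq y\wedge\bigl(\psi(x,y)\vee\psi(y,x)\bigr).
  \end{align*}
  The formula $\phi$ has quantifier rank one and depends only on $r$
  and $k$.

  Let $u\neq v$ and $S=P(u)\cap P(v)$. By Lemma~\ref{lem:color}(b),
  $\In(z,x)$ expresses $z\in P(x)$ in $H^+$. So the conditions on
  $\Both_c(u,v)$ in $\psi(u,v)$ hold exactly for $C=\gamma(S)$. For this
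  $C$, Lemma~\ref{lem:color}(a) gives
  \[
    P(u)\cap\gamma^{-1}(C)=S=P(v)\cap\gamma^{-1}(C),
  \]
  so $\eta_C(u)=h_S(u)$ and $\eta_C(v)=h_S(v)$. It also shows that, for
  $w\in S$, we have $\gamma(w)\in\alpha(u)$ if and only if $u\in A_w$,
  and $\gamma(w)\in\beta(v)$ if and only if $v\in B_w$. Only indices in
  $S$ contribute to $s(u,v)$, and they have distinct colors, so
  $|\alpha(u)\cap\beta(v)\cap C|$ has parity $s(u,v)$. Thus $\psi(u,v)$
  says that $s(u,v)=1$ and $h_S(u)\leq h_S(v)$. By
  Corollary~\ref{cor:adj}, $\phi$ defines the edges of~$G$.
\end{proof}

The equivalence now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Stability applied to the formula $E(x,y)$ gives (1)$\Rightarrow$(2).
  Theorem~\ref{thm:enc}, with $\nu(x)$ the formula $x=x$, gives
  (2)$\Rightarrow$(3).

  For (3)$\Rightarrow$(1), let $\Cc\subseteq\mathsf T(\Dd)$, where
  $\mathsf T=(\Lambda,\nu,\phi)$ and $\Dd$ has bounded pathwidth. Given
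  a formula $\theta(\bar x,\bar y)$, obtain $\theta'$ by substituting
  $\phi$ for $E$ and restricting the quantifiers of $\theta$ to $\nu$.
  If $G$ is produced from the colored graph $H^+$, then tuples of $G$
  satisfy $\theta$ in $G$ exactly when they satisfy $\theta'$ in $H^+$.
  Hence the bound that Theorem~\ref{thm:AA} provides for $\theta'$ also
  holds for $\theta$ on~$\Cc$.
\end{proof}

\begin{remark}\label{rem:opt}
  Let a graph of pathwidth at most $r$ be ordered by the left endpoints
  in a witnessing interval supergraph. At each cut, at most $r$ vertices
  on the left have a neighbor on the right. The graph therefore has
  linear rankwidth at most $r$. It is also $r$-degenerate, so it
  contains no $K_{r+1,r+1}$ and no half-graph of order $2r+1$. Thus
  Theorem~\ref{thm:enc} applies to the class of all such graphs. For
  $r\geq2$, this class is not contained in any transduction of the class
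  of graphs of pathwidth at most $r-1$~\cite{BNOS,NOS}. Hence the
  pathwidth bound in Theorem~\ref{thm:enc} is optimal.
\end{remark}

\section{Conclusion and Open Problems}

The two hypotheses of Theorem~\ref{thm:enc} play separate roles in the
proof. The rank condition alone produces the graph $H$ and bounds its
pathwidth. The excluded half-graph serves only to bound the number of
labels.

The argument relies on the linear arrangement of the cuts, which allows
one pivot to lower the rank of all the cuts that it crosses. It does not
reprove the extensions to rankwidth~\cite{NOPRS} and
twin-width~\cite{GPT}.

\begin{problem}
  Is there an equally direct proof for classes with bounded rankwidth,
  in which the treewidth of the host graph does not depend on the
  excluded half-graph?
\end{problem}

\end{document}
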